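\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\icx}{\le_{\mathrm{icx}}}
\newcommand{\eqdist}{\overset{d}{=}}
\newcommand{\tV}{\widetilde V}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{On Niu's Conjecture with Random Service Times\\ at the First Station}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Hu, and Wang recently proved Niu's conjecture: under renewal arrivals, a longer constant service time at the first of two stations in tandem cannot increase the stationary mean waiting time at the second. We find all pairs of first-station service time distributions with finite variances for which such a comparison holds. Replacing one distribution by a different one never increases the downstream mean waiting time if and only if the new service time is a constant $c$ and the old one is at most $c$ almost surely. In that case the comparison holds in increasing convex order, for any number of downstream stations, and for every customer when the inter-arrival times are only exchangeable. The method also gives a Kingman-type bound for tandem queues with general service times at all stations.
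\end{abstract}

\section{Introduction}

\citet{Niu1980} conjectured, and \citet{CHW} proved, that the stationary mean waiting time at station 2 of a $GI/D/1\to G/1$ system does not increase with the constant service time at station 1. Their theorem compares two constants, and so it leaves open the following question:
\begin{quote}
{\bf Which changes of the service time distribution at station 1 never increase the stationary mean waiting time at station 2, whatever the renewal arrival process and the service time distribution at station 2?}
\end{quote}
Other earlier work concerns the best order of the stations \citep{TW}, comparisons of the total waiting time \citep{Niu1981}, mean bounds when the upstream service times are constant \citep{Niu1980}, and tail bounds for light-tailed service times \citep{CM}.

We answer the question completely for service times with finite variance. Raising random service times to a constant upper bound always has this property, and no other change does. The positive half contains the theorem of \citet{CHW}. It holds in increasing convex order and for lines of any length. We also bound the mean waiting time at station 2 of a $GI/G/1\to G/1$ system in terms of means and variances alone.

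The positive half uses the deletion rule of \citet{CHW}. They use the rule to bound a sample path derivative with respect to the constant service time. We use it to compare a constant server directly with a random one, which requires a different pathwise inequality and no derivatives.

Section~\ref{sec:prelim} sets up the model and states the results. Sections~\ref{sec:suff} and~\ref{sec:nec} prove the two halves of the classification. Section~\ref{sec:bound} proves the bound, and Section~\ref{sec:concl} concludes. The appendix contains the proofs of the lemmas.

\section{Preliminaries}\label{sec:prelim}

There are $K\ge2$ single-server stations in series. Each has an unlimited buffer and serves the customers in the order of their indices. Customer $k\le0$ enters at time $\tau_k$, where $\tau_0=0$, and $A_k=\tau_k-\tau_{k-1}$. Its service time is $V_k$ at station 1 and $S_{j,k}$ at station $j\ge2$. All these times are nonnegative, $A_k$ and $V_k$ are integrable, and the three families $(A_k)$, $(V_k)$, $(S_{j,k})$ are mutually independent. Unless stated otherwise, the array $(S_{j,k})$ may have any joint distribution. For an independent, identically distributed (IID) family, a generic member is written without the customer index.

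Suppose that customer $-N$ finds the line empty. A customer starts service at a station once it has arrived there and its predecessor has left. Unrolling this recursion shows that customer $k$ leaves station 1 at time
\begin{equation}\label{eq:D}
D_k=\max_{-N\le m\le k}\Big\{\tau_m+\sum_{i=m}^kV_i\Big\},
\end{equation}
and that the total waiting time of customer 0 at stations $2,\dots,K$ is
\begin{equation}\label{eq:W}
W^N=\max_{-N\le n\le0}\{\Xi_n+D_n\}-D_0 .
\end{equation}
Here $\Xi_n+\sum_{j=2}^KS_{j,0}$ is the largest sum of the $S_{j,k}$ along a path from $(2,n)$ to $(K,0)$ that raises one coordinate by one at each step. Thus $\Xi_0=0$, and $\Xi_n=\sum_{i=n}^{-1}S_{2,i}$ when $K=2$. We call $W^N$ the \emph{downstream waiting time}.

If $(A_k)$ and $(V_k)$ are IID and $\E[V]<\E[A]$, then $D_k$ increases to a finite limit as $N\to\infty$. In this case $W^N$ converges almost surely to $W=\sup_{n\le0}\{\Xi_n+D_n\}-D_0$, where $D_k$ now denotes the limit. For a stable line, $W$ is the stationary downstream waiting time \citep{Loynes}. We write $W^N(V)$ and $W(V)$ to display the service times at station 1, and $W^N(c)$ and $W(c)$ when they all equal $c$.

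For nonnegative random variables, the \emph{increasing convex order} $X\icx X'$ means that $\E[f(X)]\le\E[f(X')]$ for all nondecreasing convex $f$. Equivalently, $\E[(X-t)^+]\le\E[(X'-t)^+]$ for all $t\ge0$. Infinite expectations are allowed. We will use the inequality of \citet{Kingman} in the following form.

\begin{lemma}[Kingman's inequality]\label{lem:kingman}
If $\xi_1,\xi_2,\dots$ are IID real random variables with mean $-d<0$ and finite variance, then $\E[\sup_{n\ge0}\sum_{i=1}^n\xi_i]\le\Var(\xi_1)/(2d)$.
\end{lemma}

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $V$ and $\tV$ be two choices for the IID service times at station 1, both with finite variance. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\E[W(V)]\le\E[W(\tV)]$ for every two-station system with IID inter-arrival times and IID service times at station 2 such that $\max\{\E[V],\E[\tV],\E[S_2]\}<\E[A]$.
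\item[(b)] $W(V)\icx W(\tV)$ for every $K\ge2$, every array $(S_{j,k})$, and all IID inter-arrival times such that $\max\{\E[V],\E[\tV]\}<\E[A]$.
\item[(c)] Either $V\eqdist\tV$, or $V$ is a constant $c$ and $\tV\le c$ almost surely.
\end{enumerate}
\end{theorem}

Niu's conjecture is the implication (c)$\Rightarrow$(a) when $\tV$ is also constant. The theorem shows that the condition $\tV\le c$ cannot be relaxed to $\E[\tV]\le c$. It also shows that the conjecture fails for every nonconstant service time $\tV$ with finite variance: for each $c>0$, there is a system in which passing from $\tV$ to $\tV+c$ increases the mean waiting time at station 2.

Clearly (b) implies (a). That (c) implies (b) is part of the next theorem.

\begin{theorem}\label{thm:suff}
Suppose that $V_k\le c$ for all $k$.
\begin{enumerate}
\item[(i)] If the vectors $(A_{-N+1},\dots,A_0)$ and $(V_{-N},\dots,V_0)$ are each exchangeable, then $W^N(c)\icx W^N(V)$.
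\item[(ii)] If $(A_k)$ and $(V_k)$ are IID and $c<\E[A]$, then $W(c)\icx W(V)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:suff} bounds $W(V)$ from below. Our last result bounds it from above, and does not require $V$ to be bounded.

\begin{theorem}\label{thm:bound}
Let $(A_k)$ and $(V_k)$ be IID with $\E[V]<\E[A]$. Let $(V_k')$ be a copy of $(V_k)$ that is independent of everything else, and put $A_k^*=A_k+V_k'-V_{k-1}$. Then
\begin{equation}\label{eq:upper}
W(V)\icx\sup_{n\le0}\Big\{\Xi_n-\sum_{i=n+1}^0A_i^*\Big\}.
\end{equation}
Suppose further that all service times are independent, that those at station $j$ are IID with mean $b_j<\E[A]$ and variance $\sigma_j^2<\infty$ for $1\le j\le K$, and that $\sigma_A^2=\Var(A)<\infty$. Then the stationary mean waiting time at station 2 is at most
\begin{equation}\label{eq:two}
\frac{\sigma_A^2+2\sigma_1^2+\sigma_2^2}{2(\E[A]-b_2)},
\end{equation}
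and the stationary mean of the total waiting time at all $K$ stations is at most
\begin{equation}\label{eq:line}
\sum_{j=1}^K\frac{\sigma_A^2+2\sum_{l<j}\sigma_l^2+\sigma_j^2}{2(\E[A]-b_j)}.
\end{equation}
\end{theorem}

\section{Sufficiency}\label{sec:suff}

We derive Theorem~\ref{thm:suff} from an inequality for partial sums. In this section, the indices in a maximum range over $\{-N,\dots,0\}$.

\begin{proposition}\label{prop:key}
Let $(Y_{-N},\dots,Y_{-1})$ and $(H_{-N},\dots,H_0)$ be independent, integrable, exchangeable random vectors with $H_i\ge0$. Put $X_m=\sum_{i=m}^{-1}Y_i$. Then, for all real numbers $z_{-N},\dots,z_0$,
\begin{multline}\label{eq:key}
\E\Big[\max_{m\le n}\{z_n+X_m\}-\max_mX_m\Big]\\
\le\E\Big[\max_{m\le n}\Big\{z_n+X_m-\sum_{i=m}^nH_i\Big\}-\max_m\Big\{X_m-\sum_{i=m}^0H_i\Big\}\Big].
\end{multline}
\end{proposition}

\begin{proof}
Define
\[
Z_m=\max_{n\ge m}z_n,\qquad U_m=Z_m+X_m,\qquad \delta_i=Z_i-Z_{i+1}\ge0 .
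\]
The first maximum in \eqref{eq:key} equals $\max_mU_m$, and $U_i-U_{i+1}=Y_i+\delta_i$. Call a position $i\in\{-N,\dots,-1\}$ \emph{marked} if $\delta_i>0$. Then $Z_i=z_i$ if $i$ is marked or $i=0$.

The \textbf{deletion rule} of \citet{CHW} can be written as a recursion. Set $q_{-N}=0$, and treat the positions $i=-N,\dots,-1$ in turn:
\begin{enumerate}
\item If $q_i=0$ and $i$ is not marked, \emph{retain} $i$ and set $q_{i+1}=0$.
\item Otherwise \emph{delete} $i$ and set $q_{i+1}=(q_i+Y_i+\delta_i)^+$.
\end{enumerate}
Let $\cR$ be the set of retained positions. We use three lists of pairs $(Y_i,H_i)$. The list $\mathbf v$ consists of all the pairs with $-N\le i\le-1$. The list $\mathbf v_{\cR}$ consists of the retained pairs. The list $\mathbf v'$ consists of the deleted pairs followed by the retained pairs. Within each group the original order is kept.

For any list $\mathbf u=((y_1,h_1),\dots,(y_l,h_l))$ with $h_i\ge0$, let
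\[
\Gamma(\mathbf u)=\max_{0\le k\le l}\sum_{i>k}y_i-\max_{0\le k\le l}\sum_{i>k}(y_i-h_i).
\]
In the queueing application, $\Gamma$ is the extra waiting at station 1 caused by raising the service times to $c$. We will show that subtracting the $H_i$ lowers the first maximum in \eqref{eq:key}, on average, by no more than it lowers the second.

\step{Step 1. The lists $\mathbf v'$ and $\mathbf v$ have the same distribution.}
The pairs in $\mathbf v$ are exchangeable. It therefore suffices to consider $N$ fixed, labelled pairs placed in uniformly random order, and to show that $\mathbf v\mapsto\mathbf v'$ is a bijection of the $N!$ orders. Bijections of this kind are classical in fluctuation theory; see \citet[Chapter XII]{Feller}.

The decision at position $i$ depends only on the constants $\delta_j$ and on the pairs deleted before $i$. The $k$th deleted pair is the $k$th entry of $\mathbf v'$. Given $\mathbf v'$, we can thus rerun the rule, reading the next entry of $\mathbf v'$ whenever a position is deleted. This recovers $\cR$, and hence $\mathbf v$. The map is injective, so it is a bijection.

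\step{Step 2. We have $\Gamma(\mathbf v_{\cR})\le\Gamma(\mathbf v')$.}
The list $\mathbf v_{\cR}$ is a suffix of $\mathbf v'$. Choose a suffix of $\mathbf v'$ that attains the second maximum in $\Gamma(\mathbf v')$. If it lies within $\mathbf v_{\cR}$, then the two lists have the same second maximum, and the first maximum is at least as large for $\mathbf v'$. Otherwise the chosen suffix contains all the retained pairs. Using it in both maxima gives $\Gamma(\mathbf v')\ge\sum_{i\in\cR}H_i\ge\Gamma(\mathbf v_{\cR})$.

\step{Step 3. A pathwise inequality.}
We construct indices $\mu\le\nu$, with $\nu\notin\cR$, such that
\begin{equation}\label{eq:path}
z_\nu+X_\mu-\sum_{i=\mu}^{\nu-1}H_i\ \ge\ \max_mU_m-\Gamma(\mathbf v_{\cR}).
\end{equation}
Put
\[
\widehat X_m=\sum_{i\in\cR,\,i\ge m}Y_i,\qquad \widehat H_m=\sum_{i\in\cR,\,i\ge m}H_i .
\]
Let $\alpha$ be the smallest maximizer of $U_m$, and let $\beta$ be the smallest maximizer of $\widehat X_m-\widehat H_m$. Then
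\begin{equation}\label{eq:gamma}
\Gamma(\mathbf v_{\cR})=\max_m\widehat X_m-\widehat X_\beta+\widehat H_\beta .
\end{equation}

We first claim that $q_\alpha=q_\beta=0$. Suppose that $q_m>0$, and let $m_0<m$ be the last index with $q_{m_0}=0$. All the positions $m_0,\dots,m-1$ are deleted, and
\[
U_{m_0}-U_m=\sum_{i=m_0}^{m-1}(Y_i+\delta_i)=q_m>0 .
\]
Hence $m\ne\alpha$. Also $\widehat X_{m_0}=\widehat X_m$ and $\widehat H_{m_0}=\widehat H_m$, so $m\ne\beta$. This proves the claim.

Set $\mu=\max\{\alpha,\beta\}$. We next show that
\begin{equation}\label{eq:loss}
U_\alpha-U_\mu+\widehat H_\mu\le\Gamma(\mathbf v_{\cR}).
\end{equation}
If $\alpha\ge\beta$, the left side is $\widehat H_\alpha\le\widehat H_\beta$, and \eqref{eq:loss} follows from \eqref{eq:gamma}. Suppose that $\alpha<\beta$. At a retained position, $Y_i+\delta_i=Y_i$ and $q_{i+1}-q_i=0$. At a deleted position, $Y_i+\delta_i\le q_{i+1}-q_i$. Summing over $\alpha\le i<\beta$ gives
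\[
U_\alpha-U_\beta\le\widehat X_\alpha-\widehat X_\beta+q_\beta-q_\alpha=\widehat X_\alpha-\widehat X_\beta ,
\]
and again \eqref{eq:loss} follows from \eqref{eq:gamma}.

Finally, let $\nu$ be the first index at or after $\mu$ that is marked or equal to $0$. Then $\nu\notin\cR$ and $Z_\mu=Z_\nu=z_\nu$. Since $q_\mu=0$ and the positions $\mu,\dots,\nu-1$ are not marked, they are all retained. The left side of \eqref{eq:path} is therefore at least $U_\mu-\widehat H_\mu$. Now \eqref{eq:loss} gives \eqref{eq:path}.

\step{Step 4. Take expectations.}
The set $\cR$ is a function of the $Y_i$. The index $\nu$ is a function of the $Y_i$ and of $(H_i)_{i\in\cR}$. Given these variables, the remaining $H_i$ are exchangeable, and they include both $H_\nu$ and $H_0$. Hence $\E[H_\nu]=\E[H_0]$. Steps 1--3 now give
\[
\E\Big[\max_{m\le n}\Big\{z_n+X_m-\sum_{i=m}^nH_i\Big\}\Big]\ge\E\big[\max_mU_m\big]-\E[\Gamma(\mathbf v)]-\E[H_0].
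\]
On the other hand, by the definition of $\Gamma$,
\[
\max_m\Big\{X_m-\sum_{i=m}^0H_i\Big\}=\max_mX_m-\Gamma(\mathbf v)-H_0 .
\]
Subtracting the expectation of this identity from the preceding inequality proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Condition on the array $(S_{j,k})$, so that the $\Xi_n$ are constants. Take $Y_i=c-A_{i+1}$ and $H_i=c-V_i$. Then $\tau_m=X_m+mc$, and \eqref{eq:D} becomes
\[
D_n=(n+1)c+\max_{m\le n}\Big\{X_m-\sum_{i=m}^nH_i\Big\}.
\]
The constant server corresponds to $H_i=0$. Apply \eqref{eq:key} with $z_n=\zeta_n+nc$. For any real numbers $\zeta_n$, it shows that
\begin{equation}\label{eq:zeta}
\E\big[\max_n\{\zeta_n+D_n\}-D_0\big]
\end{equation}
is no larger with the service times $c$ than with the service times $V_k$.

Fix $t\ge0$ and $0\le r\le N$, and let $W^{N,r}=\max_{-r\le n\le0}\{\Xi_n+D_n\}-D_0$. Choose $\zeta_n=\Xi_n-t$ for $-r\le n<0$, and $\zeta_n=0$ for all other $n$. Since $D_n\le D_0$, the quantity \eqref{eq:zeta} equals $\E[(W^{N,r}-t)^+]$. Hence
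\[
\E[(W^{N,r}(c)-t)^+]\le\E[(W^{N,r}(V)-t)^+].
\]
Taking $r=N$ and averaging over the array proves (i).

For (ii), note that $0\le W^{N,r}\le\max_{-r\le n\le0}\Xi_n$. Let $N\to\infty$ by bounded convergence, then let $r\to\infty$ by monotone convergence, and finally average over the array.
\end{proof}

\section{Necessity}\label{sec:nec}

We now prove that (a) implies (c) in Theorem~\ref{thm:main}. Two families of systems are enough, both with a constant service time at station 2. In the first family, customers arrive in widely separated groups that rarely have more than two members. Let $V'$ and $\tV'$ be independent copies of $V$ and $\tV$. For $a\ge0$, define
\[
\Delta_a=(a-V)^++V',\qquad \widetilde\Delta_a=(a-\tV)^++\tV' .
\]
These are the inter-departure times of two customers who enter an empty station 1 a time $a$ apart.

\begin{lemma}[Two customers]\label{lem:two}
If (a) holds, then $\E[(s-\Delta_a)^+]\le\E[(s-\widetilde\Delta_a)^+]$ for all $a,s\ge0$.
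\end{lemma}

In the second family, arrivals are deterministic. The slower server is almost always busy and passes its variability downstream, while the faster server is not.

\begin{lemma}[Heavy traffic]\label{lem:heavy}
Let $V$ and $\tV$ have finite variances, with $v=\E[V]>\E[\tV]$ and $\Var(V)>0$. For $0<\varepsilon<v$, take $K=2$, $A\equiv v+\varepsilon^2$, and $S_2\equiv v-\varepsilon$. Then
\[
\liminf_{\varepsilon\downarrow0}\varepsilon\,\E[W(V)]>0,\qquad \lim_{\varepsilon\downarrow0}\varepsilon\,\E[W(\tV)]=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to deduce (c) from (a). We have $\E[(s-\Delta_a)^+]=s-\E[\Delta_a]+o(1)$ as $s\to\infty$, and $\E[\Delta_a]=a+\E[(V-a)^+]$. The same holds for $\widetilde\Delta_a$. Lemma~\ref{lem:two} therefore gives
\begin{equation}\label{eq:stoploss}
\E[(V-a)^+]\ge\E[(\tV-a)^+],\qquad a\ge0 .
\end{equation}
Next fix $t<0$ and put $s=a+t$, so that $s-\Delta_a=t+\min\{a,V\}-V'$. Letting $a\to\infty$ in Lemma~\ref{lem:two} gives $\E[(t+V-V')^+]\le\E[(t+\tV-\tV')^+]$. The integral of the left side over $t<0$ is $\frac12\E[((V-V')^+)^2]=\frac12\Var(V)$, and similarly on the right. Hence
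\begin{equation}\label{eq:var}
\Var(V)\le\Var(\tV).
\end{equation}

If $V$ is a constant $c$, then \eqref{eq:stoploss} with $a=c$ shows that $\tV\le c$ almost surely.

Suppose that $V$ is not constant. By \eqref{eq:stoploss} with $a=0$, we have $\E[V]\ge\E[\tV]$. Strict inequality would contradict (a), by Lemma~\ref{lem:heavy}. The means are thus equal, and \eqref{eq:var} gives
\[
\int_0^\infty\big(\E[(V-a)^+]-\E[(\tV-a)^+]\big)\,da=\tfrac12\big(\E[V^2]-\E[\tV^2]\big)\le0 .
\]
The integrand is continuous, and it is nonnegative by \eqref{eq:stoploss}. It vanishes identically, so $V\eqdist\tV$.
\end{proof}

Two examples show that Theorem~\ref{thm:suff} cannot be strengthened in two other natural directions, even for $K=2$ and constant service times at station 1.

\begin{example}[The usual stochastic order fails]
Let $A$ and $S_2$ take values in $\{0,1\}$, with $\Prob\{A=1\}=3/4$ and $\Prob\{S_2=1\}=1/4$. For $c=0$, $W$ is the maximum of a random walk that steps up with probability $1/16$ and down with probability $9/16$. Hence $\Prob\{W(0)>0\}=1/9$.

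For $c=2/3$, the gap $D_0-D_{-1}$ is at least $2/3$ and has mean $3/4$. By Markov's inequality it is less than $1$ with probability at least $3/4$. If this happens and $S_{2,-1}=1$, then customer 0 waits. Hence $\Prob\{W(2/3)>0\}\ge3/16>1/9$.
\end{example}

\begin{example}[Stationary arrivals are not enough]
Let four customers arrive at times $0,0,2,3$, and repeat this pattern with period $20$. Choosing customer 0 uniformly among the four makes $(A_k)$ stationary and ergodic. Let the service times at station 2 be IID, equal to $4$ with probability $1/4$ and to $0$ otherwise.

For $0\le c\le1$, a group reaches station 2 at times $c,2c,2+c,3+c$ and finds it empty. If its first customer needs service $4$, the second waits $4-c$, and the other waiting times do not depend on $c$. If the first needs $0$ and the second needs $4$, the waiting times of the third and fourth both have slope $1$ in $c$. In the remaining case no waiting time depends on $c$. The mean waiting time therefore has slope $\frac14(-\frac14+2\cdot\frac3{16})=\frac1{32}>0$.
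\end{example}

\section{A bound for general service times}\label{sec:bound}

This section proves Theorem~\ref{thm:bound}. To use induction on $K$, we allow the $A_k$ to be IID integrable variables of either sign, and we take \eqref{eq:D} and \eqref{eq:W} as definitions. The main task is to show that, for finite $N$ and any real numbers $\zeta_n$,
\begin{equation}\label{eq:finite}
\E\big[\max_n\{\zeta_n+D_n\}-D_0\big]\le\E\Big[\max_n\Big\{\zeta_n-\sum_{i=n+1}^0A_i^*\Big\}\Big].
\end{equation}

\step{Step 1. Separate the two roles of the service times.}
Write $D_n=P_n+G_n$, where
\[
P_n=\sum_{i=-N}^nV_i,\qquad G_n=\max_{m\le n}\{\tau_m-P_{m-1}\},
\]
and $P_{-N-1}=0$. We replace $V_k$ by $V_k'$ in the summand $P_n$, one $k$ at a time, and leave $G_n$ unchanged. This is the usual exchange argument for submodular functions; see \citet{Tchen}.

At stage $k$, condition on all variables other than $V_k$ and $V_k'$. Let $x$ be the value of the $k$th service time in $P_n$, and let $y$ be its value in $G_n$. The terms with $n<k$ involve neither $x$ nor $y$. Hence the maximum of $\zeta_n+P_n+G_n$ over $n$ has the form
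\[
\phi(x,y)=\max\{u,\ x+g(y)\},
\]
where $u\in[-\infty,\infty)$ is fixed and $g$ is nonincreasing. For $x\ge y$, the numbers $x+g(x)$ and $y+g(y)$ lie between $y+g(x)$ and $x+g(y)$, and the two pairs have the same sum. By convexity,
\[
\phi(x,x)+\phi(y,y)\le\phi(x,y)+\phi(y,x).
\]
Thus $\E[\phi(V_k,V_k)]\le\E[\phi(V_k',V_k)]$. Let $P_n'=\sum_{i=-N}^nV_i'$. After all the replacements, and since $\E[P_0]=\E[P_0']$, we obtain
\begin{equation}\label{eq:decouple}
\E\big[\max_n\{\zeta_n+D_n\}-D_0\big]\le\E\big[\max_n\{\zeta_n+P_n'-P_0'+G_n\}-G_0\big].
\end{equation}

\step{Step 2. Remove the inner maximum.}
Take $Y_i=V_i-A_{i+1}$, which are IID. Then $G_n=\max_{m\le n}X_m-P_{-1}$. Condition on $(V_k')$ and put $z_n=\zeta_n+P_n'-P_0'$. The right side of \eqref{eq:decouple} is then the left side of \eqref{eq:key}. Apply Proposition~\ref{prop:key} with every $H_i$ equal to a constant $h$. The right side of \eqref{eq:key} becomes
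\[
\E\Big[\max_{m\le n}\{z_n+X_m-(n-m)h\}-\max_m\{X_m+mh\}\Big].
\]
By dominated convergence, this tends to $\E[\max_n\{z_n+X_n\}]$ as $h\to\infty$. Since $z_n+X_n=\zeta_n-\sum_{i=n+1}^0A_i^*$, this proves \eqref{eq:finite}.

\step{Step 3. Deduce the theorem.}
Condition on $(S_{j,k})$ and fix $t\ge0$. Take $\zeta_0=0$ and $\zeta_n=\Xi_n-t$ for $n<0$. Then \eqref{eq:finite} gives
\begin{equation}\label{eq:reduce}
W^N(V)\icx\max_{-N\le n\le0}\Big\{\Xi_n-\sum_{i=n+1}^0A_i^*\Big\}.
\end{equation}
Letting $N\to\infty$ and using Fatou's lemma proves \eqref{eq:upper}.

The $A_k^*$ are IID with mean $\E[A]$ and variance $\sigma_A^2+2\sigma_1^2$. For $K=2$, the right side of \eqref{eq:upper} is the maximum of a random walk with steps $S_{2,i}-A^*_{i+1}$. Lemma~\ref{lem:kingman} then gives \eqref{eq:two}.

We prove the bound \eqref{eq:line} for finite $N$ by induction on $K$. The waiting time of customer 0 at station 1 is $\max_m\sum_{i=m}^{-1}(V_i-A_{i+1})$. By Lemma~\ref{lem:kingman}, its mean is at most the first term of \eqref{eq:line}, which also settles the case of one station. The right side of \eqref{eq:reduce} is the total waiting time in the line of stations $2,\dots,K$ fed by the inter-arrival times $A_k^*$. By the induction hypothesis, its mean is at most the sum of the remaining terms. Finally, the total waiting time increases to its stationary version as $N\to\infty$, so monotone convergence completes the proof.\qed

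\section{Conclusion}\label{sec:concl}

Among service time distributions with finite variance at station 1, exactly one kind of change never increases the downstream mean waiting time: replacing the service times by a constant that bounds them. Such a change also reduces downstream waiting, in the weak sense of the increasing convex order, in every tandem line. Finite variance is used only for necessity, and we have not classified the pairs in which a variance is infinite. We also do not claim that the coefficient of $\sigma_1^2$ in \eqref{eq:two} is the best possible.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:kingman}]
We include the standard argument because we apply it to arbitrary real steps. Let $M_n=\max_{0\le k\le n}\sum_{i=1}^k\xi_i$, and let $\xi$ be an independent copy of $\xi_1$. Then $M_{n+1}\eqdist(M_n+\xi)^+$. Put $I=(-M_n-\xi)^+$. Taking first and second moments gives
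\begin{align*}
\E[I]&=d+\E[M_{n+1}]-\E[M_n]\ge d,\\
\E[M_{n+1}^2]+\E[I^2]&=\E[M_n^2]-2d\,\E[M_n]+\Var(\xi)+d^2 .
\end{align*}
Since $\E[M_{n+1}^2]\ge\E[M_n^2]$ and $\E[I^2]\ge d^2$, we get $2d\,\E[M_n]\le\Var(\xi)$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Take $K=2$ and $S_2\equiv s$, and fix $0<p<1$. Let $A_k=a$ with probability $p$ and $A_k=L$ otherwise, using the same coin tosses for all $L$. Choose $L_0>a$ so large that $\E[A]>s+\max\{\E[V],\E[\tV]\}$ when $L=L_0$, and consider $L\ge L_0$.

In steady state, the time that customer $k$ spends in the line is
\[
\sup_{m\le n\le k}\Big\{\tau_m-\tau_k+\sum_{i=m}^nV_i+(k-n+1)s\Big\}
\le\sup_{m\le k}\Big\{\tau_m-\tau_k+\sum_{i=m}^k(V_i+s)\Big\}.
\]
The right side is nonincreasing in $L$. Let $T_k$ be its value at $L=L_0$. By Lemma~\ref{lem:kingman}, $\E[T_k]<\infty$. In particular, $W(V)\le T_0$ is dominated uniformly in $L$.

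Let $J$ be the number of initial terms of $A_0,A_{-1},\dots$ that equal $a$. Then $\Prob\{J=k\}=(1-p)p^k$ and $A_{-J}=L$. As soon as $L>T_{-J-1}$, customer $-J$ finds the line empty. Dominated convergence therefore gives
\[
\lim_{L\to\infty}\E[W(V)]=(1-p)\sum_{k\ge0}p^kw_k ,
\]
where $w_k$ is the value of $\E[W^k(V)]$ when all inter-arrival times equal $a$. We have $w_0=0$, $w_1=\E[(s-\Delta_a)^+]$, and $0\le w_k\le ks$.

The same holds for $\tV$, with coefficients $\widetilde w_k$. By (a), $\sum_kp^kw_k\le\sum_kp^k\widetilde w_k$. Dividing by $p$ and letting $p\downarrow0$ gives $w_1\le\widetilde w_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
We first treat $V$. Let $n=\lceil\varepsilon^{-2}\rceil$, and write $D_0-D_{-n}=\sum_{i=-n+1}^0V_i+I$, where $I\ge0$ is the idle time of station 1 between these two departures. The sequence $D_k-\tau_k$ is stationary, and it is integrable by Lemma~\ref{lem:kingman}. Hence $\E[D_0-D_{-n}]=n(v+\varepsilon^2)$ and $\E[I]=n\varepsilon^2$. Since $W(V)\ge(n(v-\varepsilon)+D_{-n}-D_0)^+$,
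\[
\varepsilon\,\E[W(V)]\ge\E\Big[\Big(\varepsilon\sum_{i=-n+1}^0(v-V_i)-n\varepsilon^2\Big)^+\Big]-n\varepsilon^3 .
\]
By the central limit theorem and Fatou's lemma, the lower limit of the right side is at least $\E[(\mathcal N-1)^+]>0$, where $\mathcal N$ is normal with mean zero and variance $\Var(V)$.

We now treat $\tV$. From \eqref{eq:D}, \eqref{eq:W}, and the inequalities $D_0\ge0$ and $A\ge v$,
\[
W(\tV)\le v+\sup_{0\le n\le j}\Big\{\sum_{i=n}^{j}(\tV_{-i}-v)-n\varepsilon\Big\}.
\]
Put $d=(v-\E[\tV])/2>0$ and fix $\ell>0$. Let $\xi_i$ and $\eta_i$ be the variables $\min\{\tV_{-i},\ell\}$ and $(\tV_{-i}-\ell)^+$, each centered at its mean. Then $\tV_{-i}-v=(\xi_i-d)+(\eta_i-d)$. Hence $W(\tV)\le v+B(\xi)+B(\eta)$, where
\[
B(\xi)=\sup_{0\le n\le j}\Big\{\sum_{i=n}^{j-1}(\xi_i-d)-\frac{n\varepsilon}2\Big\}.
\]

The $\xi_i$ are bounded, so $\gamma=\E[e^{\theta(\xi_0-d)}]<1$ for some $\theta>0$. Bounding the supremum by a sum gives
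\[
\E[e^{\theta B(\xi)}]\le\sum_{0\le n\le j}\gamma^{j-n}e^{-\theta n\varepsilon/2}=\frac1{(1-\gamma)(1-e^{-\theta\varepsilon/2})}.
\]
By Jensen's inequality, $\E[B(\xi)]=O(\log(1/\varepsilon))$ as $\varepsilon\downarrow0$.

For $\varepsilon\le4d$ and $n\le j$, we have $(j-n)d+n\varepsilon/2\ge(j+n)\varepsilon/4$. Therefore
\[
B(\eta)\le\sup_{j\ge0}\sum_{i=0}^{j-1}\Big(\eta_i-\frac\varepsilon4\Big)+\sup_{n\ge0}\sum_{i=0}^{n-1}\Big(-\eta_i-\frac\varepsilon4\Big),
\]
and Lemma~\ref{lem:kingman} gives $\E[B(\eta)]\le4\Var(\eta_0)/\varepsilon$. It follows that
\[
\limsup_{\varepsilon\downarrow0}\varepsilon\,\E[W(\tV)]\le4\,\E\big[((\tV-\ell)^+)^2\big].
\]
The right side tends to zero as $\ell\to\infty$.
\end{proof}

\end{document}
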